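\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\title{Residues and the Deligne-Kashiwara correspondence on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newenvironment{pf}{\noindent\textbf{Proof: }}{$\quad\Box$\par\medskip}
\newcommand{\tube}[1]{\mathopen]#1\mathclose[}
\newcommand{\Xan}{X_K^{\mathrm{an}}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\Oan}{\mathcal O_x^{\mathrm{an}}}
\newcommand{\Dd}{\mathcal D^\dagger}
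\newcommand{\dZ}{({}^\dagger Z)}
\newcommand{\Rsp}{\mathrm R\widetilde{\mathrm{sp}}_*}
\newcommand{\Cons}{\mathrm{Cons}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\begin{document}

\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

Consider a smooth proper curve $X$ over a complete discrete valuation ring of mixed characteristic, together with a lifting of Frobenius.
By a theorem of Le Stum, constructible $F$-$\nabla$-modules on $\Xan$ correspond under specialization to perverse holonomic $F$-$\Dd_{\hat X\mathbf Q}$-modules.
We give a short proof of this theorem.
Both kinds of objects are obtained by gluing, and a residue formula converts the gluing maps of one kind into those of the other.
This formula takes the place of the theory of arithmetic $\mathcal D$-modules on the formal disc.
It also shows that specialization is fully faithful without any Frobenius or coherence assumption.

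\tableofcontents

\section*{Introduction}

Vector bundles with an integrable connection are not stable under cohomological operations, and there are two natural ways to enlarge their category.
One may glue such bundles along a stratification, or one may turn to holonomic $\mathcal D$-modules.
Over $\mathbf C$, the two points of view are related by the Riemann-Hilbert correspondence, and Kashiwara described in \cite{Kashiwara04} the complexes of $\mathcal D$-modules that match constructible sheaves.

In characteristic $p$, the second way leads to Berthelot's arithmetic $\mathcal D$-modules (\cite{Berthelot02}).
The first one was opened by Le Stum (\cite{LeStum14}, \cite{LeStum16}).
Answering a question of Shiho, he proved in \cite{LeStum14} that they agree on a curve: this is the \emph{overconvergent Deligne-Kashiwara correspondence}.
Abe and Lazda later constructed the specialization functor in any dimension (\cite{AbeLazda26}).
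Lazda then obtained an equivalence of derived categories (\cite{Lazda23}), by means of the six operations and the overholonomicity theorem of \cite{CaroTsuzuki12}.
We return here to curves and simplify the proof.

Let $X$ be a smooth proper curve over a complete discrete valuation ring $\mathcal V$, with generic fiber $X_K$ and special fiber $X_k$, and assume that Frobenius lifts to $X$.
The statement to be proved (theorem \ref{main}) is that the specialization functor $\Rsp$ is an equivalence from constructible $F$-$\nabla$-modules on $\Xan$ to perverse holonomic $F$-$\Dd_{\hat X\mathbf Q}$-modules.

On either side, an object consists of an overconvergent isocrystal $\cM$ outside a finite set $Z \subset X_k$ and, for each $x \in Z$, a vector space $H_x$ and a gluing map.
The gluing maps have the form
$$
\psi : \cM \to \cR_x \otimes H_x \qquad \text{and} \qquad u : \cM \to \delta_x \otimes H_x
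$$
respectively, where $\cR_x$ is the Robba ring and $\delta_x$ is the space of polar parts.
The real problem is therefore to recover $\psi$ from its polar part $u$.
In \cite{LeStum14}, this rests on a vanishing theorem from Crew's theory of arithmetic $\mathcal D$-modules on the formal disc (\cite{Crew06}, \cite{Crew12}), which requires a Frobenius structure and the coherence of $\cM$ as a $\mathcal D$-module.
It is followed by a case by case comparison of the complexes $\mathrm R\mathcal Hom$.
We simply write down the answer in terms of a local parameter $t$:
$$
\psi(m) = \sum_{n \in \mathbf Z} \res\bigl(u(t^{-n-1}m)\bigr)\, t^n.
$$
The series converges as soon as $\res \circ\, u$ is continuous, and a few lines show that this is automatic.
After that, the only derived computation left is the vanishing of $\Ext^*(\delta_x, \cM)$, which expresses that $t$ is invertible on $\cM$.
We need no formal fibers, no Spencer resolutions and no Taylor isomorphisms for non-coherent sheaves.
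Moreover, full faithfulness (theorem \ref{ff}) no longer requires the ``Frobenius type'' hypothesis of \cite{LeStum14}.

The gluing description of constructible modules, the two-term complex that computes $\Rsp$ and the use of localization to find the essential image are due to Le Stum.
We prove what we need of them, and no result of \cite{LeStum14} is assumed.
Residue duality for the Robba ring is classical (see \cite{Crew98}), and lemma \ref{auto} adapts the gliding hump argument of automatic continuity theory (\cite{Johnson67}, \cite{Sinclair76}).
Beyond the foundations of rigid geometry and of Berthelot's theory, we quote only theorems \ref{kashiwara} and \ref{inputs}.
They are older than the correspondence and the original proof relies on them too.
Each of them concerns objects living on a single stratum.
The deepest is the coherence theorem of Caro, which we do not reprove; it is used only in the last proof, to check a hypothesis of proposition \ref{image}.

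Analytic spaces are those of Berkovich, and radii are taken in $\sqrt{|K^\times|}$.
A \emph{$\nabla$-module} is a module with a connection, with no finiteness condition.
A \emph{horizontal} map is one that commutes with the connections.
We abbreviate $\cO_{\hat X\mathbf Q}$, $\cO_{\hat X}\dZ_{\mathbf Q}$, $\Dd_{\hat X\mathbf Q}$ and $\Dd_{\hat X}\dZ_{\mathbf Q}$ to $\cO$, $\cO\dZ$, $\Dd$ and $\Dd\dZ$.

\section{Constructible modules}

Let $\mathcal V$ be a complete discrete valuation ring whose fraction field $K$ has characteristic zero and whose residue field $k$ is perfect of characteristic $p$.
Let $X$ be a geometrically connected smooth proper curve over $\mathcal V$, with completion $\hat X$.
The \emph{tube} $\tube Y$ of a locally closed subset $Y \subset X_k$ is its inverse image under $\mathrm{sp} : \Xan \to X_k$.
We write $i_Y$ for the inclusion of the tube and $E_{\tube Y} := i_Y^{-1}E$.

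The letter $Z$ will always denote a non-empty finite set of closed points of $X_k$, and $U$ its complement.
Then $\tube Z$ is open and $\tube U$ is compact.
We start with standard facts about these two tubes (see \cite{LeStum07}, section 5.4, \cite{LeStum11}, section 2.2, and \cite{Berthelot96}, section 4.3).

For each closed point $x$, we choose an \'etale coordinate $t$ on a neighborhood of $x$ in $\hat X$ that reduces to a uniformizer at $x$, and we put $\partial = \mathrm d/\mathrm dt$.
It identifies $\tube x$ with the open unit disc over a finite unramified extension $K_x$ of $K$.
Let $\Oan$ be the ring of functions on this disc, and $\cR_x$ the \emph{Robba ring} of functions defined on some annulus $\lambda \leq |t| < 1$.
The \emph{Dirac space} is
$$
\delta_x := \cR_x/\Oan = \Bigl\{ \sum_{n \geq 0} c_n t^{-n-1} \ : \ c_n \in K_x, \ |c_n| = O(\eta^n) \text{ for some } \eta < 1 \Bigr\}.
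$$
We also regard $\Oan$, $\cR_x$ and $\delta_x$ as skyscraper sheaves at $x$ on $\hat X$.
When $x \in Z$, an affine neighborhood of $x$ in $\hat X$ is called \emph{small} if $t$ is a coordinate on it, invertible away from $x$, and if it contains no other point of $Z$.

For $\lambda < 1$ close to $1$, let $V_\lambda$ be the affinoid domain obtained by removing from $\Xan$ the disc $|t| < \lambda$ of each $\tube x$ with $x \in Z$.
These domains form a basis of neighborhoods of $\tube U$, and we let $A^\dagger$ be the direct limit of their rings of functions.
A coherent $\nabla$-module $E_{\tube U}$ over $i_U^{-1}\cO_{\Xan}$ extends to a coherent $\nabla$-module $\cF$ on some $V_\lambda$.
Its global sections form a finite projective $A^\dagger$-module $M^\dagger$, and $E_{\tube U} = i_U^{-1}\cO_{\Xan} \otimes_{A^\dagger} M^\dagger$.

For an affine open subset $\cU$ of $\hat X$, we will write $B_\lambda$ for the algebra of the affinoid domain $\cU_K \cap V_\lambda$, and $M_\lambda$ for the finite Banach $B_\lambda$-module of sections of $\cF$ on it.
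We have $\Gamma(\cU, \cO\dZ) = \varinjlim B_\lambda$, and we define a sheaf on $\hat X$ by
$$
\cM := \cO\dZ \otimes_{A^\dagger} M^\dagger, \qquad \text{so that} \qquad \Gamma(\cU, \cM) = \varinjlim M_\lambda.
$$
Since $\Gamma(\hat X, \cM) = M^\dagger$, the functor $E_{\tube U} \mapsto \cM$ to $\nabla$-modules over $\cO\dZ$ is fully faithful.
Since $\cM$ is a direct summand of some $\cO\dZ^r$, it has no $\cO$-torsion, and a local section of $\cM$ that vanishes over $U$ is zero.
When the connection of $E_{\tube U}$ is overconvergent in the usual sense, we simply call $\cM$ an \emph{isocrystal on $U$}.

\begin{dfn}
A $\nabla$-module $E$ on $\Xan$ is \emph{constructible} if $X_k$ is a finite union of locally closed subsets $Y$ with $E_{\tube Y}$ coherent over $i_Y^{-1}\cO_{\Xan}$.

We denote by $\Cons_Z$ the category of $\nabla$-modules $E$ such that $E_{\tube U}$ is coherent and overconvergent, and such that $E_{\tube x}$ is \emph{trivial} for each $x \in Z$.
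This means that $E_{\tube x} = \cO_{\tube x} \otimes_{K_x} H_x$ for a finite dimensional space $H_x$ of horizontal sections.
\end{dfn}

If $E$ is constructible, one of the subsets $Y$ contains the generic point and is therefore open.
Thus $E_{\tube U}$ is coherent for $Z$ large enough, and $E_{\tube x}$ is coherent for every closed point $x$.

An overconvergent connection on $\tube U$ is trivial on the residue discs of $U$, so that $\Cons_Z$ grows with $Z$.
We denote by $\Cons$ the union of these categories.
It happens to be the category of constructible convergent $\nabla$-modules of \cite{LeStum14}, but we will not need this fact.

\begin{prop} \label{glue}
The category $\Cons_Z$ is equivalent to the category of the following data: an isocrystal $\cM$ on $U$ and, for each $x \in Z$, a finite dimensional $K_x$-vector space $H_x$ with a horizontal $\cO\dZ$-linear map
$$
\psi_x : \cM \to \cR_x \otimes_{K_x} H_x.
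$$
\end{prop}

\begin{pf}
A $\nabla$-module is a module over the sheaf of differential operators of finite order.
By the usual gluing of sheaves along an open subset and its complement, giving $E$ amounts to giving $E_{\tube U}$, $E_{\tube Z}$ and a morphism of $\nabla$-modules $E_{\tube U} \to i_U^{-1}i_{Z*}E_{\tube Z}$.
Since $\Xan$ is compact Hausdorff, a global section of the target is a germ along $\tube U$ of section of $i_{Z*}E_{\tube Z}$, that is, an element of $\bigoplus_{x \in Z} \cR_x \otimes H_x$.
Both $E_{\tube U}$ and $\cM$ come from $M^\dagger$ by extension of scalars.
Hence such a morphism and a family $(\psi_x)$ are both the same thing as a horizontal $A^\dagger$-linear map $M^\dagger \to \bigoplus_{x \in Z} \cR_x \otimes H_x$.
\end{pf}

\section{Residues}

We fix a point $x \in Z$.
For $n \geq 0$, let $c_n : \delta_x \to K_x$ be the coefficient of $t^{-n-1}$, and put $\res := c_0$.
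We have $c_0\partial = 0$ and $c_n\partial = -nc_{n-1}$ for $n \geq 1$, whence
\begin{equation} \label{shift}
c_n\partial^n = (-1)^n n!\, \res \qquad \text{and} \qquad c_n\partial^{n+1} = 0.
\end{equation}

\begin{lem} \label{auto}
Let $N$ be a Banach space over $K$ with a bounded endomorphism $\partial$.
If $u : N \to \delta_x$ is any $K$-linear map that commutes with $\partial$, then $\res \circ\, u$ is continuous.
\end{lem}

\begin{pf}
Assume that it is not.
By the first formula in \eqref{shift}, each map $c_nu\partial^n$ is then unbounded on every ball around $0$.
Fix $C \geq \max(1, \|\partial\|)$.
We can choose $m_0, m_1, \ldots \in N$ inductively in such a way that
$$
\|m_n\| \leq (2C)^{-n} \qquad \text{and} \qquad |c_nu(m_0 + \partial m_1 + \cdots + \partial^nm_n)| \geq 1.
$$
Put $m := \sum_{i \geq 0} \partial^im_i$.
For each $n$, we have an equality of convergent series
$$
m = \sum_{i \leq n} \partial^im_i + \partial^{n+1}\Bigl(\sum_{i > n} \partial^{i-n-1}m_i\Bigr),
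$$
and the second formula in \eqref{shift} gives $|c_nu(m)| \geq 1$.
This is absurd, since the coefficients of an element of $\delta_x$ tend to zero.
\end{pf}

The next result is the main step of the proof.

\begin{prop} \label{lift}
If $\cM$ is an isocrystal on $U$, any horizontal $\cO$-linear map $u : \cM \to \delta_x$ lifts uniquely to a horizontal $\cO\dZ$-linear map $\psi : \cM \to \cR_x$.
\end{prop}

\begin{pf}
It suffices to prove this on the sections over each small neighborhood $\cU$ of $x$, because uniqueness makes the liftings compatible with restriction.
Put $A = \Gamma(\cU, \cO)$, $B = \varinjlim B_\lambda$ and $M = \varinjlim M_\lambda$.
Here $B_\lambda$ is the algebra of the domain $|t| \geq \lambda$ of $\cU_K$.
Thus $A[1/t]$ is dense in $B_\lambda$, and $t^{-1}$ has spectral norm $\lambda^{-1}$.
As $t$ is bijective on $M$ and $\bigcap_n t^n\Oan = 0$,
\begin{equation} \label{rigid}
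\text{an additive map } M \to \Oan \text{ that commutes with } t \text{ is zero.}
\end{equation}
Applied to the difference of two liftings, this proves uniqueness.

For existence, put $\ell := \res \circ\, u$, which is continuous on each $M_\lambda$ by lemma \ref{auto}, and define
$$
\psi(m) := \sum_{n \in \mathbf Z} \ell(t^{-n-1}m)\, t^n.
$$
The polar part of this series is $u(m)$, because $\ell(t^nm) = c_nu(m)$ for $n \geq 0$.
For every $\lambda$ close to $1$, we have $m \in M_\lambda$, and therefore $|\ell(t^{-n-1}m)| = O(\lambda^{-n})$ when $n \to +\infty$.
The remaining part of the series thus converges on the open unit disc.
We have obtained a lifting $\psi : M \to \cR_x$ of $u$.

The map $\psi$ commutes with $t$ by construction.
It commutes with $\partial$ because $\ell\partial = 0$ gives $\ell(t^{-n-1}\partial m) = (n+1)\ell(t^{-n-2}m)$.
For $a \in A$, the map $m \mapsto \psi(am) - a\psi(m)$ takes its values in $\Oan$, and it is zero by \eqref{rigid}.
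Hence $\psi$ is $A[1/t]$-linear.
Finally, fix $m$, and let $\lambda$ be so close to $1$ that $m \in M_\lambda$ and $\psi(m)$ converges for $\lambda \leq |t| < 1$.
Each Laurent coefficient of $\psi(bm) - b\psi(m)$ is a continuous function of $b \in B_\lambda$ that vanishes on $A[1/t]$.
It follows that $\psi$ is $B$-linear.
\end{pf}

\begin{cor} \label{scalar}
Any horizontal $\cO$-linear endomorphism $v$ of $\delta_x$ is the multiplication by an element of $K_x$.
\end{cor}

\begin{pf}
We first check that the polar part map $q : \cO\dZ \to \delta_x$ is onto.
Let $\mathrm{Spf}\,\mathcal A$ be a small neighborhood of $x$ and $\sum c_nt^{-n-1} \in \delta_x$.
We have $\mathcal A/t^{n+1} = \mathcal V_x[t]/t^{n+1}$, where $\mathcal V_x$ is the ring of integers of $K_x$.
Hence $c_n$ is congruent modulo $t^{n+1}$ to some $a_n \in \mathcal A_K$ with $\|a_n\| \leq |c_n|$, and $\sum a_nt^{-n-1}$ is a preimage.

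Now lift $vq$ to $\psi : \cO\dZ \to \cR_x$.
The element $c := \psi(1)$ is horizontal, so that $c \in K_x$.
We get $vq = cq$, whence $v = c$.
\end{pf}

\section{Specialization}

Let $\cU$ be an affine open subset of $\hat X$ with a coordinate, and put $\partial^{[n]} = \partial^n/n!$.
The sections of the coherent ring $\Dd$ on $\cU$ are the series
$$
\sum_{n \geq 0} a_n\partial^{[n]}, \qquad a_n \in \Gamma(\cU, \cO), \quad \|a_n\| = O(\eta^n) \text{ for some } \eta < 1
$$
(\cite{Berthelot96}, proposition 2.4.4 and section 3.6).
By the Leibniz rule, they can also be written uniquely as $\sum \partial^{[n]}a_n$, with the same condition on the coefficients.

These operators act on an isocrystal $\cM$: by overconvergence, $\sum a_n\partial^{[n]}m$ converges in $M_\lambda$ for all $\lambda$ close to $1$ (\cite{Berthelot96}, proposition 4.4.3).
They act in the same way on $\Oan$ and $\cR_x$, because the Gauss norms satisfy $|\partial^{[n]}f|_\rho \leq \rho^{-n}|f|_\rho$.
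Hence they act on $\delta_x$, and this action is $K_x$-linear.

\begin{lem} \label{homs}
Let $\cM$ and $\cM'$ be two isocrystals on $U$ and $x \in Z$.
\begin{enumerate}
\item A map $\cM \to \cM'$ is $\Dd$-linear if and only if it is horizontal and $\cO\dZ$-linear.
\item Taking polar parts is a bijection from horizontal $\cO\dZ$-linear maps $\cM \to \cR_x$ to $\Dd$-linear maps $\cM \to \delta_x$.
\item We have $\mathrm{End}_{\Dd}(\delta_x) = K_x$.
\end{enumerate}
\end{lem}

\begin{pf}
Consider an $\cO\dZ$-linear map from $\cM$ to $\cM'$ (resp.\ to $\cR_x$).
For $\lambda$ close to $1$, it is bounded on the finite $B_\lambda$-module $M_\lambda$ for the norm of $M'_\lambda$ (resp.\ for each $|\cdot|_\rho$ with $\lambda \leq \rho < 1$).
If it is horizontal, it therefore commutes with the above series and is $\Dd$-linear.

Conversely, a $\Dd$-linear map is horizontal and $\cO$-linear.
Assertions 2 and 3 now follow from proposition \ref{lift} and corollary \ref{scalar}.
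For assertion 1, let $f : \cM \to \cM'$ be $\cO$-linear and let $b$ be a section of $\cO\dZ$.
Then $f(bm) - bf(m)$ vanishes over $U$, and so it is zero.
\end{pf}

With the notation of proposition \ref{glue}, we can thus attach to $E \in \Cons_Z$ a complex of $\Dd$-modules
$$
S_Z(E) := \Bigl[\cM \to \bigoplus_{x \in Z} \delta_x \otimes_{K_x} H_x\Bigr]
$$
in degrees $0$ and $1$, whose differential is the polar part of $(\psi_x)$.
On the other hand, the \emph{specialization} of $E$ is $\Rsp E := \mathrm{Rsp}_*E_G$, where $E_G$ is the inverse image of the module $E$ for the Tate topology.
We compare them by means of an acyclic resolution (see \cite{AbeLazda26} for such resolutions in any dimension).

\begin{prop} \label{spec}
For $E \in \Cons_Z$, there is a natural isomorphism $\Rsp E \simeq S_Z(E)$ compatible with the connections.
For $Z \subset Z'$, these isomorphisms are related by a $\Dd$-linear quasi-isomorphism $S_Z(E) \to S_{Z'}(E)$.
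\end{prop}

\begin{pf}
We regard sheaves for the Tate topology as sheaves on the adic space of $X_K$ (\cite{Huber96}, 1.1.11), which maps continuously onto $\Xan$.
Let $h$ and $\iota$ be the inclusions of the inverse images of $\tube Z$ and $\tube U$.
The first one is open.
The second one is closed and is the intersection of the quasi-compact open subsets $V_\lambda$, so that $j^\dagger := \iota_*\iota^{-1}$ is Berthelot's functor of overconvergent sections.
Put $G := h_*h^{-1}E_G$.
One sees on stalks that the sequence
$$
0 \to E_G \to j^\dagger E_G \oplus G \to j^\dagger G \to 0
$$
is exact, the last map being the difference of the two restrictions.

We have $j^\dagger E_G = j^\dagger\cF_G$ because $E$ and $\cF$ agree on $\tube U$.
The trace of $\tube Z$ on an affinoid domain is quasi-Stein, so that $\mathrm R^qh_*h^{-1}E_G = 0$ for $q > 0$ by Kiehl's theorem B (\cite{Kiehl67}).
Let $\cU \subset \hat X$ be affine and $W = \cU_K$.
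By quasi-compactness, we have $H^q(W, j^\dagger-) = \varinjlim H^q(W \cap V_\lambda, -)$.
The cohomology groups of $j^\dagger E_G$, $G$ and $j^\dagger G$ on $W$ are therefore
$$
\varinjlim H^q(W \cap V_\lambda, \cF_G), \qquad H^q(W \cap \tube Z, E_G), \qquad \varinjlim H^q(W \cap V_\lambda \cap \tube Z, E_G).
$$
This is coherent cohomology of affinoid domains, open discs and half-open annuli, and it vanishes for $q > 0$.
Our resolution is thus acyclic for $\mathrm{sp}_*$ and we obtain
$$
\Rsp E \simeq \Bigl[\cM \oplus \bigoplus_{x \in Z} \Oan \otimes H_x \to \bigoplus_{x \in Z} \cR_x \otimes H_x\Bigr], \qquad (m, (f_x)) \mapsto (\psi_x(m) - f_x).
$$
The two copies of $\bigoplus \Oan \otimes H_x$ form an acyclic subcomplex, and the quotient is $S_Z(E)$.
All the maps involved are horizontal.

For $Z \subset Z'$, restriction of sections maps the resolution built from $Z$ to the one built from $Z'$.
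The resulting quasi-isomorphism $S_Z(E) \to S_{Z'}(E)$ is the restriction map in degree $0$ and the inclusion of a direct summand in degree $1$.
Both are $\Dd$-linear.
\end{pf}

The complexes $S_Z(E)$ therefore define a functor $\Rsp : \Cons \to D^b(\Dd)$.
This is also how the action of $\Dd$ on the specialization is defined in \cite{LeStum14}.

\section{Constructibility and $\mathcal D$-modules}

A \emph{Dirac module on $Z$} is a finite direct sum of $\Dd$-modules $\delta_x$ with $x \in Z$.
For a complex $\cE$ of $\Dd$-modules, we put $\cE\dZ := \Dd\dZ \otimes_{\Dd} \cE$.
This functor is exact, and $\cE \to \cE\dZ$ is an isomorphism over $U$ (\cite{Berthelot96}, section 4.3).

\begin{lem} \label{dirac}
On a small neighborhood of $x \in Z$, there is an exact sequence
$$
0 \to \Dd \xrightarrow{P \mapsto Pt} \Dd \xrightarrow{P \mapsto P(t^{-1})} \delta_x \to 0.
$$
Consequently, a Dirac module $\cN$ on $Z$ is coherent, we have $\cN\dZ = 0$, and $\Ext^q_{\Dd}(\cN, \cM) = 0$ for all $q$ and all isocrystals $\cM$ on $U$.
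\end{lem}

\begin{pf}
Exactness is clear away from $x$.
On a small neighborhood with ring $A$, the operator $\sum \partial^{[n]}a_n$ sends $t^{-1} \in \delta_x$ to $\sum (-1)^n\bar a_nt^{-n-1}$, where $\bar a_n$ is the image of $a_n$ in $A/t = K_x$.
The sequence is then exact because multiplication by $t$ is an isometry of $A$ and any element of $K_x$ lifts to $A$ with the same norm.
The other assertions follow, since $t$ is invertible in $\Dd\dZ$ and $\mathrm R\mathcal Hom_{\Dd}(\delta_x, \cM)$ is given near $x$ by the acyclic complex $[\cM \xrightarrow{t} \cM]$.
\end{pf}

\begin{thm} \label{ff}
The functor $\Rsp : \Cons \to D^b(\Dd)$ is fully faithful.
The essential image of $\Cons_Z$ consists of the objects isomorphic to a complex $[\cM \to \cN]$ in degrees $0$ and $1$, where $\cM$ is an isocrystal on $U$ and $\cN$ is a Dirac module on $Z$.
\end{thm}

\begin{pf}
Any two objects of $\Cons$ lie in a common $\Cons_Z$.
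By proposition \ref{glue} and lemma \ref{homs}, $S_Z$ is an equivalence from $\Cons_Z$ to the category of all such complexes and morphisms of complexes.
It remains to see that two of them, $C = [\cM \to \cN]$ and $C' = [\cM' \to \cN']$, have the same morphisms in the derived category.
Consider the spectral sequence
$$
E_1^{r,q} = \bigoplus_i \Ext^q_{\Dd}(C^i, C'^{\,i+r}) \Rightarrow \Hom_{D^b(\Dd)}(C, C'[r+q]).
$$
The only terms with $r < 0$ are the groups $\Ext^q_{\Dd}(\cN, \cM')$, which vanish by lemma \ref{dirac}.
Hence $\Hom_{D^b(\Dd)}(C, C') = \ker(E_1^{0,0} \to E_1^{1,0})$, and this is the group of morphisms of complexes.
\end{pf}

In order to recognize these complexes, we use the arithmetic version of Kashiwara's theorem (\cite{Berthelot02}, 5.3.3).
For the closed immersion $t = 0$, the direct image of $K_x$ is $\Dd/\Dd t = \delta_x$, and the theorem reads as follows.

\begin{thm}[Berthelot] \label{kashiwara}
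A coherent $\Dd$-module supported in $Z$ is a Dirac module on $Z$.
\end{thm}

\begin{dfn}
An object $\cE$ of $D^b(\Dd)$ is \emph{perverse} if its cohomology is concentrated in degrees $0$ and $1$, with $\cH^0(\cE)$ flat over $\cO$ and $\cH^1(\cE)$ supported in a finite set of closed points.
\end{dfn}

\begin{prop} \label{image}
If $E \in \Cons_Z$, then $\Rsp E$ is perverse.
Conversely, let $\cE$ be a perverse complex with coherent cohomology.
If $\cE\dZ$ is isomorphic to an isocrystal $\cM$ on $U$ which is coherent over $\Dd$, then $\cE \simeq \Rsp E$ for some $E \in \Cons_Z$.
\end{prop}

\begin{pf}
The sheaf $\cH^1(S_Z(E))$ is supported in $Z$.
The sheaf $\cH^0(S_Z(E))$ is contained in an isocrystal and has no torsion.
It is therefore flat, because the sections of $\cO$ on a non-empty affine open subset form a Dedekind domain.

For the converse, complete the localization map to an exact triangle $\cE \to \cM \to \cN \to$.
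The cohomology sheaves of $\cN$ are coherent and supported in $Z$, so that they are Dirac modules.
They vanish outside degrees $-1$ and $0$, and $\cH^{-1}(\cN)$ embeds into the flat module $\cH^0(\cE)$.
Since $t$ kills the non-zero element $t^{-1}$ of $\delta_x$, this forces $\cH^{-1}(\cN) = 0$.
Thus $\cN$ is a Dirac module in degree $0$ and $\cE \simeq [\cM \to \cN]$.
We conclude with theorem \ref{ff}.
\end{pf}

\section{The Deligne-Kashiwara correspondence}

We now fix an isometry $\sigma$ of $K$ lifting the Frobenius of $k$, and a $\sigma$-linear lifting $F : X \to X$ of the absolute Frobenius of $X_k$.
It is finite and flat, and each tube is its own inverse image.
We write $F^*$ for the pull-back on $\Xan$ as well as on $\hat X$.
The pull-back of the $\nabla$-module underlying a $\Dd$-module is naturally a $\Dd$-module, and this exact functor preserves coherence (\cite{Berthelot00}, section 4.2).

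A \emph{Frobenius structure} on an object $E$ is an isomorphism $F^*E \simeq E$.
The prefix $F$ indicates objects equipped with such a structure, and morphisms compatible with it.
We will use the following known results.

\begin{thm} \label{inputs}
\begin{enumerate}
\item \emph{(Dwork, Berthelot)} A coherent $F$-$\nabla$-module on $\tube x$ is trivial as a $\nabla$-module, and a coherent $F$-$\nabla$-module on $\tube U$ is overconvergent.
\item \emph{(Berthelot, Caro)} If $\mathcal G$ is a coherent $F$-$\Dd$-module which is $\cO$-coherent over $U$, then $\mathcal G\dZ$ is an $F$-isocrystal on $U$.
\item \emph{(Caro)} An $F$-isocrystal on $U$ is coherent over $\Dd$.
\end{enumerate}
\end{thm}

For the first assertion, see \cite{Kedlaya10}, section 17.2, and \cite{LeStum07}, corollary 8.3.9.
The other two are theorems 2.2.12 and 4.3.4 of \cite{Caro06}.
The last one depends on the $p$-adic local monodromy theorem (see also \cite{HuygheTrihan07}).

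\begin{dfn}
A coherent $F$-$\Dd$-module $\mathcal G$ is \emph{holonomic} if it is $\cO$-coherent over a dense open subset.
A \emph{perverse holonomic $F$-$\Dd$-module} is a perverse complex with a Frobenius structure in $D^b(\Dd)$ whose cohomology sheaves are holonomic.
\end{dfn}

This is what holonomicity amounts to on a curve.
By assertion 2 above, it is the same as the condition used in \cite{LeStum14}, namely that $\mathcal G\dZ$ be $\cO\dZ$-coherent for some $Z$.

\begin{lem} \label{frob}
If $E \in \Cons_Z$, then $F^*E \in \Cons_Z$, and the base change map $F^*S_Z(E) \to S_Z(F^*E)$ is an isomorphism of complexes of $\Dd$-modules.
\end{lem}

\begin{pf}
Pull-back preserves overconvergence and triviality, whence the first assertion.
Let $\cU \subset \hat X$ be affine and $A = \Gamma(\cU, \cO)$.
Since $F$ is finite and flat, we have
$$
A \otimes_{F, A} \Gamma(W, \mathcal G) \simeq \Gamma(F^{-1}W, F^*\mathcal G)
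$$
for any coherent module $\mathcal G$ on an analytic domain $W \subset \cU_K$.
Moreover, $F^{-1}V_\lambda = V_{\lambda^{1/p}}$ for $\lambda$ close to $1$.
The formation of $\cM$, $\Oan \otimes H_x$, $\cR_x \otimes H_x$ and $\psi_x$ therefore commutes with $F^*$, and the base change map is a horizontal $\cO$-linear isomorphism of complexes.

In degree $0$, its $\Dd$-linearity may be checked over $U$, because a section of the target that vanishes there is zero.
Over $U$, it holds because horizontal $\cO$-linear maps between $\cO$-coherent $\Dd$-modules are $\Dd$-linear (\cite{Berthelot96}, proposition 4.1.4).
In degree $1$, both sides are Dirac modules by theorem \ref{kashiwara}, and we apply corollary \ref{scalar}.
\end{pf}

\begin{thm}[Le Stum] \label{main}
Given a lifting $F$ of Frobenius to $X$, specialization defines an equivalence of categories
$$
\Rsp : \bigl\{\text{constructible $F$-$\nabla$-modules on } \Xan\bigr\} \xrightarrow{\ \simeq\ } \bigl\{\text{perverse holonomic $F$-$\Dd_{\hat X\mathbf Q}$-modules}\bigr\}.
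$$
\end{thm}

\begin{pf}
Let $E$ be a constructible $F$-$\nabla$-module, and choose $Z$ such that $E_{\tube U}$ is coherent.
The Frobenius structure restricts to each tube, so that $E \in \Cons_Z$ by assertion 1 of theorem \ref{inputs}.
The complex $S_Z(E)$ is perverse by proposition \ref{image}, and it inherits a Frobenius structure by lemma \ref{frob}.
Its terms are coherent by assertion 3 and lemma \ref{dirac}, and they are $\cO$-coherent over $U$.
Its cohomology is therefore holonomic, and the functor is well defined.

By theorem \ref{ff} and lemma \ref{frob}, Frobenius structures on an object $E$ of $\Cons$ correspond bijectively to Frobenius structures on $\Rsp E$, and a morphism respects them if and only if its specialization does.
The functor is thus fully faithful.
For essential surjectivity, it only remains to show that the complex underlying a perverse holonomic $F$-$\Dd$-module $\cE$ comes from $\Cons$.

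Choose $Z$ containing the support of $\cH^1(\cE)$ and such that $\cH^0(\cE)$ is $\cO$-coherent over $U$.
By theorem \ref{kashiwara} and lemma \ref{dirac}, we have $\cH^1(\cE)\dZ = 0$, whence $\cE\dZ \simeq \cH^0(\cE)\dZ$.
By assertions 2 and 3 of theorem \ref{inputs}, this is an isocrystal on $U$ which is coherent over $\Dd$.
Proposition \ref{image} finishes the proof.
\end{pf}

The lifting $F$, which can only exist in genus $0$ or $1$, plays no role in the first four sections.
In any genus, Berthelot's functor $F^*$ is defined on $\Dd$-modules and preserves isocrystals and Dirac modules.
By theorem \ref{ff}, it induces an endofunctor of $\Cons$, which by lemma \ref{frob} is the pull-back whenever a lifting exists.
If Frobenius structures on objects of $\Cons$ are defined with this endofunctor, the above proof applies to every $X$.

\end{document}
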